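# A central limit theorem for primes in short intervals of $\mathbb F_q[T]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the large finite field analogues of the Montgomery–Soundararajan and Good–Churchhouse conjectures: in characteristic larger than the degree, the von Mangoldt and Möbius functions have asymptotically Gaussian sums over short intervals. We expand these sums in hook Schur functions, show that each term is the trace function of an irreducible local system, and prove that the joint monodromy is big.

## 1. Introduction

Montgomery and Soundararajan [MS] conjectured that $\psi(x+H)-\psi(x)$, for random $x\le X$ and $X^\delta\le H\le X^{1-\delta}$, is asymptotically normal with mean $H$ and variance $H\log(X/H)$. The corresponding conjecture for the Möbius function goes back to Good and Churchhouse [GC].

Let $\mathbb F_q$ have characteristic $p$. A short interval is a set $I=\{f_0+g:\deg g\le h\}$, with $f_0$ monic of degree $n$. It has $H=q^{h+1}$ elements. For a uniformly random $I$, put
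$$Z_\Lambda=\frac{\sum_{f\in I}\Lambda(f)-H}{\sqrt{H(n-h-2)}},\qquad Z_\mu=\frac{\sum_{f\in I}\mu(f)}{\sqrt H}.$$
Write $Z$ for either variable.

### Previous results

- Keating and Rudnick [KR1, KR2] proved that $\mathbb E Z^2\to1$ as $q\to\infty$, using Katz's equidistribution theorem [K1].
- Rodgers [R1] computed covariances of almost-primes by expanding in hook Schur functions, and later found the variance of every factorization function [R2]. Both papers treat second moments. The first remarks that normality is plausible but does not pursue it.
- Hast and Matei [HM] studied higher moments and obtained $\mathbb E Z^e\ll H^{(e-2)/2}$. They expected the true bound to be $O(1)$, giving the heuristic for $\mu$.
- Sawin [Sa] proved $Z\ll q^{1/2}$ for every interval when $p>n$. With the variance, this gives $\mathbb E|Z|^e\ll q^{(e-2)/2}$, the best general bound I know.

For fixed $q$ there are correlation theorems of Sawin–Shusterman [SS] and Gou–Wang–Xu [GWX]. For $\Lambda$ these concern pairs only. To my knowledge the limiting law of $Z_\Lambda$ has not been determined.

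### New results

Throughout, $0\le h\le n-4$ and $p>n$. Limits in $q$ run over all such prime powers. Implied constants may depend on $n$ and the order of the moment, but not on $q$.

**Theorem A.** For $Z=Z_\Lambda$ and $Z=Z_\mu$,
$$\lim_{n\to\infty}\ \max_{0\le h\le n-4}\ \limsup_{q\to\infty}\ \sup_{t\in\mathbb R}\left|\mathbb P(Z\le t)-\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-u^2/2}du\right|=0.$$

Call $I$ *regular* if every polynomial $f_0+g$, with $g\in\overline{\mathbb F}_q[T]$ and $\deg g\le h$, has at least $n-h-1$ distinct roots. All but a proportion $O(1/q)$ of intervals are regular. Put $B=\binom{n-2}{h+1}\ge n-2$.

**Theorem B.**

1. For integers $0\le e<(B-1)/2$,
$$\mathbb E(Z^e\mid I\text{ regular})=O(q^{-1/2})+\begin{cases}(e-1)!!&e\text{ even},\\0&e\text{ odd}.\end{cases}$$
2. Over all intervals, $\mathbb E Z^4=O(1)$ once $p$ is large in terms of $n$.
3. If $n$ is prime and $e>2(n-h-2)$, then $\limsup_q\mathbb E|Z_\Lambda|^e=\infty$.

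Part 3 shows that some intervals must be removed in part 1.

For even $h$ we find the exact law of every factorization function $\alpha$, that is, every function of the degrees and multiplicities of the prime factors. On squarefree polynomials, $\alpha$ is a class function on the symmetric group $\mathfrak S_n$. Write it as $\sum_{\nu\vdash n}\hat\alpha_\nu\operatorname{sgn}\cdot\chi^\nu$. Let $\mathcal P$ be the set of partitions of $n$ with at most $n-h-2$ rows, omitting the rectangle with exactly $n-h-2$ rows if there is one.

**Theorem C.** Let $h\le n-5$ be even. There are even integers $r_\nu\ge\max(2,(n-h-4)/4)$ such that, for every fixed $\alpha$, as $q\to\infty$,
$$H^{-1/2}\Big(\sum_{f\in I}\alpha(f)-\mathbb E\sum_{f\in I}\alpha(f)\Big)\ \longrightarrow\ \sum_{\nu\in\mathcal P}\hat\alpha_\nu\operatorname{tr}g_\nu$$
in distribution. Here the $g_\nu$ are independent Haar-random elements of $\mathrm{USp}(r_\nu)$.

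This includes the divisor functions and the almost-prime weights of [R1]. For real $\alpha$, the limit has Gaussian moments up to order $(n-h-4)/4$. Nothing is claimed here for fixed $q$ or for $p\le n$.

### Method

We take from [R1, R2] the Schur expansion and the orthogonality of its terms. We read that orthogonality as an irreducibility statement for the cohomology of the varieties used in [HM, Sa]. The local monodromies need not be reflections or transvections, so the classical Lefschetz pencil argument does not suffice. The main new step is a degeneration that removes one root and realizes the branching rule from $\mathfrak S_n$ to $\mathfrak S_{n-1}$. The mean-square test for irreducibility and the Goursat–Kolchin–Ribet argument follow Katz's methods (see [K2]).

## 2. Schur functions and varieties

Put $d=h+1\ge1$ and $m=n-d\ge3$. Let $p_j(x)=\sum_i x_i^j$ and $\pi=(p_1,\dots,p_m):\mathbb A^n\to\mathbb A^m$. By Newton's identities, the intervals are the sets $I_a$, $a\in\mathbb F_q^m$, of polynomials whose roots $x$ satisfy $\pi(x)=a$.

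For $\nu\vdash n$, let $\ell(\nu)$ be its number of rows and $[\nu]$ the corresponding irreducible representation. Define
$$c_\sigma(f)=\#\{x\in\overline{\mathbb F}_q^{\,n}:\textstyle\prod(T-x_i)=f,\ \operatorname{Frob}x=\sigma x\},$$
$$F_\nu=\frac1{n!}\sum_\sigma\operatorname{sgn}(\sigma)\chi^\nu(\sigma)c_\sigma,\qquad S_\nu(a)=\sum_{f\in I_a}F_\nu(f).$$
The $F_\nu$ are factorization functions, equal to $\operatorname{sgn}\cdot\chi^\nu$ on squarefree polynomials. A subscript $k$ will abbreviate the hook $(n-k,1^k)$. We have [Sa, §3]
$$F_{(1^n)}=1,\qquad \mu=(-1)^nF_0,\qquad \Lambda=\sum_{k=0}^{n-1}(-1)^{n-1-k}F_k.\tag{1}$$
From now on $\nu\ne(1^n)$.

Fix a nontrivial additive character $\psi$. For $0\neq\xi\in\mathbb F_q^m$, put $P_\xi=\sum\xi_jT^j$. By Weil,
$$\sum_{x\in\mathbb F_{q^c}}\psi(\operatorname{Tr}P_\xi(x))=-q^{c/2}\operatorname{tr}\Theta_\xi^c,\qquad\Theta_\xi\in U(\deg P_\xi-1).$$
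Multiplying over the cycles of $\sigma$ and using Frobenius's character formula gives
$$\sum_aS_\nu(a)\psi(\xi\cdot a)=(-1)^nq^{n/2}s_\nu(\Theta_\xi).$$
The left side vanishes for $\xi=0$. Thus $S_\nu$ has mean zero, and vanishes identically if $\ell(\nu)\ge m$.

The $\Theta_\xi$ with $\xi_m\ne0$ are the Frobenius classes of the primitive even characters modulo $T^{m+1}$. For $p>5$ they equidistribute in $PU(m-1)$ as $q\to\infty$ [K1, Theorem 1.2]. Parseval's identity and Schur orthogonality give
$$q^{-m-d}\sum_aS_\nu(a)S_\rho(a)\longrightarrow\delta_{\nu\rho}\qquad(\ell(\nu),\ell(\rho)\le m-1).\tag{2}$$

We use the following consequence of the Vandermonde determinant, valid in characteristic $0$ or $p>n$.

**(V)** *If the coordinates of $x,x'\in\mathbb A^n$ together take at most $t+1$ values, and $p_j(x)=p_j(x')$ for $1\le j\le t$, then $x'$ is a permutation of $x$.*

Over $\mathbb Z[1/n!]$, define
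$$X_a=\pi^{-1}(a),\qquad \overline X_a=\{p_j(x)=a_jz^j,\ 1\le j\le m\}\subset\mathbb P^n.$$
The section $X_\infty=\{z=0\}$ does not depend on $a$. The differential of $\pi$ has rank $m$ exactly where $x$ has at least $m$ distinct coordinates. By (V) with $x'=0$, this holds along $X_\infty$.

So $X_\infty$ is smooth, and $\overline X_a$ is a $d$-dimensional complete intersection with isolated singularities. The open set $U$ of parameters with smooth fibre parametrizes the regular intervals. By (V), it contains $a^\circ=(0,\dots,0,1)$.

We use $2$-adic cohomology, or singular cohomology over $\mathbb C$, and identify $\overline{\mathbb Q}_2$ with $\mathbb C$. For an $\mathfrak S_n$-module $E$, put $E_\nu=\operatorname{Hom}_{\mathfrak S_n}([\nu]\otimes\operatorname{sgn},E)$. The spaces
$$V_\nu=H^d(\overline X_a)_\nu$$
form a local system on $U$, pure of weight $d$, with a nondegenerate $(-1)^d$-symmetric pairing. Let $r_\nu$ be its rank.

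Outside the middle degree, $\mathfrak S_n$ acts trivially on the cohomology of these smooth complete intersections. Hence, for $a\in U$, $H^*_c(X_a)_\nu$ is concentrated in degree $d$, and
$$0\to H^{d-1}(X_\infty)_\nu\to H_c^d(X_a)_\nu\to V_\nu\to0.\tag{3}$$
The trace formula and Deligne's bounds [D2] give
$$S_\nu(a)=(-1)^d\operatorname{tr}(\operatorname{Frob}_a\mid V_\nu)+O(q^{(d-1)/2})\qquad(a\in U(\mathbb F_q)).\tag{4}$$
Isolated complete intersection singularities do not change cohomology in degrees at least $d+2$. So for every $a$,
$$S_\nu(a)=\pm\operatorname{tr}(\operatorname{Frob}\mid H^{d+1}(\overline X_a)_\nu)+O(q^{d/2}).\tag{5}$$
The group $H^{d+1}(\overline X_a)$ equals intersection cohomology, so it is pure of weight $d+1$.

Our geometric result is as follows. Monodromy groups are always Zariski closures.

**Theorem D.** Over $\mathbb C$, and geometrically in every characteristic $p>n$:

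1. If $d$ is odd, the monodromy group of $\bigoplus_{\nu\in\mathcal P}V_\nu$ is $\prod\mathrm{Sp}(V_\nu)$.
2. If $d$ is even and $(n,m)\ne(5,3)$, the monodromy group of $\bigoplus_{k=0}^{m-2}V_k$ has identity component $\prod\mathrm{SO}(V_k)$.

## 3. Ranks and irreducibility

**Lemma 1.** Let $R_\nu=\dim H_c^d(X_a)_\nu$ for $a\in U$. Then
$$R_\nu=\sum_Q\binom{n-2-\operatorname{des}Q}{d},\qquad \frac{R_\nu-1}2\le r_\nu\le R_\nu,$$
where $Q$ runs over standard tableaux of shape $\nu$ and $\operatorname{des}$ counts descents.

*Proof.* Work over $\mathbb C$. If $\sigma$ has $c$ cycles, then $X_a^\sigma$ is a smooth complete intersection of degrees $1,\dots,m$ in $\mathbb A^c$, smooth at infinity, and empty if $c<m$. The Chern class formula and partial fractions give
$$\chi(X_a^\sigma)=m!\,[t^{c-m}]\frac{(1+t)^c}{\prod_{j=1}^m(1+jt)}=\sum_{j=0}^m(-1)^j\binom mj(1-j)^c.$$
This is the Lefschetz number of $\sigma$. As polynomials in $t$ [St, §7.19],
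$$\frac1{n!}\sum_\sigma\chi^\nu(\sigma)t^{c(\sigma)}=s_\nu(1^t)=\sum_Q\binom{t+n-1-\operatorname{des}Q}{n}.$$
So $R_\nu$ is the $m$-th forward difference of this polynomial at $t=-1$, which is the stated sum.

Let $\zeta$ be a primitive $m$-th root of unity. Scaling by $\zeta$ acts on $X_{a^\circ}$, and trivially on $X_\infty$. Suppose $\sigma$ has $b$ cycles of length divisible by $m$. The fixed locus of $\sigma\zeta$ is then a diagonal hypersurface $\sum_{i=1}^bc_iy_i^m=1$, of Euler characteristic $1-(1-m)^b$.

Now $(1-m)^b=\prod_c(-p_c(\zeta,\dots,\zeta^{m-1}))$, the product running over all cycle lengths of $\sigma$. Hence the trace of $\zeta$ on $H_c^d(X_{a^\circ})_\nu$ is $\pm s_\nu(\zeta,\dots,\zeta^{m-1})$.

This has modulus at most $1$. Indeed, in the bialternant formula each nonzero determinant is, up to sign, a cofactor of the $m\times m$ Fourier matrix, and these cofactors all have the same modulus. By (3), $R_\nu-r_\nu\le r_\nu+1$. ∎

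A standard tableau of shape $(n-k,1^k)$ has $k$ descents. For $0\le k\le m-2$, put $K_k=\binom{m-2}k$. Then
$$R_k=\binom{n-1}k\binom{n-k-2}d=\frac{n-1}{n-1-k}BK_k,\qquad r_k\ge\frac{BK_k-1}2.\tag{6}$$

For general $\nu$ with $\ell$ rows, the least number of descents is $\ell-1$, attained by $s_\nu(1^\ell)$ tableaux. This count is $1$ for a rectangle and at least $\ell$ otherwise. We have $R_\nu=s_\nu(1^\ell)$ if $\ell=m-1$, and $R_\nu\ge(n-1-\ell)s_\nu(1^\ell)$ if $\ell\le m-2$. Since a rectangle other than $(1^n)$ has $\ell\le n/2$,
$$R_\nu\ge\max\Big(2,\frac{m-1}2\Big),\qquad r_\nu\ge\max\Big(1,\frac{m-3}4\Big)\qquad(\nu\in\mathcal P).\tag{7}$$
The omitted rectangle has $R_\nu=1$, so $V_\nu=0$ for it when $d$ is odd.

**Lemma 2.** Over $\mathbb C$ and in all sufficiently large characteristics:

1. The nonzero $V_\nu$ have $\ell(\nu)\le m-1$, and are geometrically irreducible and pairwise non-isomorphic.
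2. If $V_\nu\neq0$, the set of $a$ with $H^{d+1}(\overline X_a)_\nu\ne0$ has codimension at least $2$.

*Proof.* By constructibility over $\mathbb Z[1/n!]$, it suffices to treat each large $p$. Let $q$ run over its powers.

Let $W$ be a lisse sheaf, pure of weight $0$, on a smooth geometrically irreducible variety $Y$. By [D2] and the trace formula,
$$\limsup_q\ q^{-\dim Y}\sum_{y\in Y(\mathbb F_q)}|\operatorname{tr}(\operatorname{Frob}_y\mid W)|^2=\dim\operatorname{End}_{\rm geom}W.$$
The limit exists when $W$ is geometrically irreducible.

Apply this to the sum of the nonzero $V_\nu(d/2)$. By (2) and (4), $\dim\operatorname{End}W$ is at most the number of summands with $\ell(\nu)\le m-1$. Since $W$ is geometrically semisimple, part 1 follows.

If $V_\nu\ne0$, the points of $U$ therefore already contribute $1$ to (2) with $\rho=\nu$. If part 2 failed, then by (5) and purity a divisor would contribute at least another $1$ along a subsequence. This contradicts (2). ∎

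## 4. Local monodromy

Put $N=m-1$ and $\Gamma=\pi_1(U(\mathbb C))$. Let $\gamma$ range over the compositions of $n$ into $N$ positive parts. There are $M=\binom{n-1}{N-1}$ of them. Write $K_{\nu\gamma}$ for the Kostka number. For the hook $(n-k,1^k)$ it equals $K_k$, for every $\gamma$.

**Lemma 3.** The group $\Gamma$ is generated by elements $\tau$, each attached to some $\gamma$, with every $\gamma$ occurring up to order. They act as follows on a nonzero $V_\nu$.

- If $d$ is even, $\tau$ is an involution whose $(-1)$-eigenspace has dimension $K_{\nu\gamma}$.
- If $d$ is odd, $(\tau-1)^2=0$ and $\tau-1$ has rank $K_{\nu\gamma}$.

Moreover, for every $p>n$ the geometric monodromy group of $\bigoplus V_\nu$ contains the complex one.

*Proof.* The complement $D$ of $U$ is the union of the images of the maps
$$\mathbb A^N\to\mathbb A^m,\qquad y\mapsto\Big(\sum_i\gamma_iy_i^j\Big)_{j\le m}.$$
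By (V) and homogeneity, the first $N$ components define a finite map of degree $N!$. It is étale where the $y_i$ are distinct. So $D$ is finite over $\mathbb A^N$, and there are exactly $M$ orbits of singular points over a general line $L=\{a'\}\times\mathbb A^1$.

These orbits lie in distinct fibres, in characteristic $0$ or $p>n$. To see this, regard $c=\sum\gamma_iy_i^m$ as a separable algebraic function of $a'$. Let $P=\sum_{j=1}^m\xi_jT^j$ satisfy $P'=m\prod(T-y_i)$. Then
$$dc+\sum_{j<m}\xi_j\,da_j=\sum_i\gamma_iP'(y_i)\,dy_i=0.$$
Thus the function $c$ determines $P'$, hence the $y_i$, and then the $\gamma_i$ by Vandermonde.

By the Zariski–van Kampen theorem, $\Gamma$ is generated by loops around the points of $L\cap D$, for any such complex line meeting $D$ in $M$ distinct points.

Given $p>n$, choose a general line over $\overline{\mathbb F}_p$ and lift it to the Witt vectors. Then $L\cap U$ is $\mathbb P^1$ minus $M+1$ disjoint sections. By Abhyankar's lemma and tame specialization (SGA 1, XIII), our sheaf has the same geometric monodromy on the generic and special fibres of this curve. This proves the last assertion.

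Now take a general complex line and a singular point $x$ of type $\gamma$ above it. The total space $Y=\{p_j=a_j,\ j<m\}$ is smooth at $x$. Its tangent space consists of the vectors with sum zero on each block of equal coordinates.

On $Y$ we have $p_m=\sum P(x_i)+\text{const}$. Its Hessian on the $i$-th block is $P''(y_i)$ times the standard form, so $x$ is a Morse point. The stabilizer $\mathfrak S_\gamma$ acts on the vanishing cycle through its determinant on $T_xY$, which is $\operatorname{sgn}$.

The vanishing cohomology of the fibre is therefore $\Phi=\operatorname{Ind}_{\mathfrak S_\gamma}^{\mathfrak S_n}\operatorname{sgn}$. By Young's rule, $\dim\Phi_\nu=K_{\nu\gamma}$. The vanishing cycles in this fibre are disjoint.

For even $d$, the Picard–Lefschetz formula makes $\tau$ the product of the reflections in these orthogonal cycles, as required.

For odd $d$, it gives $(\tau-1)^2=0$ and expresses $\pm(\tau-1)$ as the map $V_\nu\to\Phi_\nu$ followed by its adjoint. The cokernel of that map is $H^{d+1}(\overline X_a)_\nu$, which vanishes by Lemma 2. So the map is onto, its adjoint is injective, and the rank is $K_{\nu\gamma}$. ∎

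It remains to prove Theorem D over $\mathbb C$.

## 5. Removing a root

In this section and in §7, primes denote the objects attached to $(n-1,m-1)$. The dimension $d$ is unchanged.

**Lemma 4.** Let $m\ge4$ and $\ell(\nu)\le m-1$. There are a group $F$, a surjection $F\to\Gamma'$ and a homomorphism $F\to\Gamma$ such that the $F$-modules
$$V_\nu\qquad\text{and}\qquad\bigoplus_{\rho=\nu-\square}V'_\rho$$
have the same nontrivial composition factors, with multiplicity. The sum is over all ways of removing one box.

*Proof.* By (V), the singular points of the fibre over $(1,\dots,1)$ are exactly the $n$ permutations of $x^*=(0,\dots,0,1)$.

Work in the slice $a_m=1$. Near $x^*$, use $u=(x_1,\dots,x_{n-1})$ as coordinates on $\{p_m=1\}$. For $j<m$,
$$a_j-1=g_j(u):=p_j(u)+(1-p_m(u))^{j/m}-1=p_j(u)+O(|u|^m).$$
Put $g^\varepsilon_j(u)=\varepsilon^{-j}g_j(\varepsilon u)$. On the closed unit ball $\mathbb B$ these form a smooth family of $\mathfrak S_{n-1}$-invariant maps, with $g^0=\pi'$.

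The cone $X'_0$ is smooth off the origin and transverse to $\partial\mathbb B$. By compactness there are $\varepsilon_0>0$ and a closed polydisc $\Omega$ centred at $0\in\mathbb C^{m-1}$ such that:

$(*)$ *For $0\le\varepsilon\le\varepsilon_0$, the map $g^\varepsilon|_{\partial\mathbb B}$ is a submersion at every point mapping into $\Omega$.*

The polydisc is stable under $b\mapsto(t^jb_j)$ for $0<t\le1$. Rescaling $(*)$ shows that, for $b\in\Omega$, the fibre $X'_b$ is transverse to all spheres of radius at least $1$. So it retracts onto $X'_b\cap\mathbb B$.

The same scaling lets us represent finitely many generators of $\Gamma'$ by loops in $\Omega\cap U'$. Let $F$ be the free group on these loops. For all small $\varepsilon$, the map $g^\varepsilon$ has no critical point in $\mathbb B$ above them. Ehresmann's theorem gives an isomorphism of $F\times\mathfrak S_{n-1}$-modules
$$H^d(\mathbb B\cap(g^\varepsilon)^{-1}(b))\cong H^d(X_b').$$

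Put $a(b)=(1+\varepsilon b_1,\dots,1+\varepsilon^{m-1}b_{m-1},1)$. Let $E_b$ be $\overline X_{a(b)}$ with the $n$ translates of $\{|u|<\varepsilon\}$ removed.

For small $\varepsilon$ and every $b\in\Omega$, the set $E_b$ contains no singular point. In the region $\varepsilon\le|u|\le\varepsilon_0$ this follows from $(*)$ with parameter $|u|$. Elsewhere it follows by compactness, since $a(b)$ is close to $(1,\dots,1)$. The boundary is transverse by $(*)$. Hence the $E_b$ form a bundle of manifolds with boundary over the contractible set $\Omega$.

In particular $b\mapsto a(b)$ carries our loops into $U$, which defines $F\to\Gamma$. In the exact sequence
$$H^d(E_b,\partial E_b)\to H^d(\overline X_{a(b)})\to\operatorname{Ind}_{\mathfrak S_{n-1}}^{\mathfrak S_n}H^d(X'_b)\to H^{d+1}(E_b,\partial E_b),$$
the group $F$ acts trivially on both outer terms. Take $\nu$-parts and apply the branching rule. Finally, by the dual of (3), $H^d(X'_b)_\rho$ and $V'_\rho$ differ by a constant local system. ∎

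## 6. Infinite monodromy in even dimension

**Lemma 5.** Let $d$ be even and $0\le k\le m-2$. Then $V_k$ has infinite monodromy, except possibly when $(n,m,k)=(5,3,1)$.

*Proof.* If the monodromy were finite, the Hodge decomposition would be locally constant, by the theorem of the fixed part [D1, §4.1]. By irreducibility, $V_k$ would have only type $(d/2,d/2)$. We exhibit another type at $a^\circ$.

We use the Jacobian ring description of a smooth complete intersection [Te, Ko]. Let $\mathcal R$ be the quotient of $\mathbb C[x,z,y_1,\dots,y_m]$ by all partial derivatives of $\sum_jy_j(p_j(x)-a^\circ_jz^j)$. Give $x_i,z$ weight $1$ and $y_j$ weight $-j$, and put
$$\kappa=\sum_{j\le m}j-n-1=\binom m2-d-1.$$
Residues identify $H^{d-i,i}_{\rm prim}$ with the part $\mathcal R_{i,\kappa}$ of degree $i$ in $y$ and weight $\kappa$. This identification is equivariant after twisting by the character of the volume form, which is $\operatorname{sgn}$. (Eliminating the linear equation first changes neither the ring nor this character.) So we must find $[\nu]=[(n-k,1^k)]$ in $\mathcal R_{i,\kappa}$ for some $i<d/2$.

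Put $v=k(k+1)/2$. Suppose first that $v\le\kappa$. The Specht polynomials of shape $\nu$ are products of $v$ differences $x_i-x_j$. They do not vanish identically on $X_{a^\circ}$, because adding a general constant to a complex polynomial makes it squarefree. Multiplying them by $z^{\kappa-v}$ gives $[\nu]\subset\mathcal R_{0,\kappa}$. This case includes $(n,m,k)=(5,3,0)$.

Now suppose $v>\kappa$ and $(n,m)\ne(5,3)$, so that $d(m-2)\ge4$. Then
$$v-\kappa\le d+2-m\le m(d/2-1).$$
Thus $i=\lceil(v-\kappa)/m\rceil$ satisfies $1\le i<d/2$. Write $\kappa+mi=v+e+e'$ with $e\in\{0,1\}$ and $0\le e'\le m-2$.

Set $y_m=1$ and regrade by $\deg y_j=m-j$. Then $\mathcal R$ surjects onto $A\otimes\mathbb C[z]/(z^{m-1})$, where
$$A=A_0/(p_1,\dots,p_m),\qquad A_0=\mathbb C[x,y_1,\dots,y_{m-1}]\Big/\Big(\sum_{j=1}^mjy_jx_s^{j-1}:1\le s\le n\Big).$$
The ring $A_0$ is free over $\mathbb C[y]$ on the monomials in $x$ with all exponents at most $m-2$. By Schur–Weyl duality, the graded multiplicity of $[\nu]$ in $A_0$ is
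$$\frac{s_\nu(1,t,\dots,t^{m-2})}{\prod_{j=1}^{m-1}(1-t^j)}=t^v+ct^{v+1}+\cdots,\qquad c\ge2.$$
Passing to $A$ removes no copy in degree $v$, and at most one copy, a multiple of $p_1$, in degree $v+1$.

So $[\nu]$ occurs in $A$ in degree $v+e$. It is represented by polynomials of degree at most $e\le i$ in the $y$ variables, since their $x$-degree is at least $v$. Multiply by $z^{e'}$ and homogenize with $y_m$. This lifts the copy of $[\nu]$ to $\mathcal R_{i,\kappa}$. ∎

## 7. Proof of Theorem D

Let $\mathfrak g$ be the Lie algebra of the joint monodromy group. It is semisimple [D1, §4.2]. Let $G_\nu$ and $\mathfrak g_\nu$ be the monodromy group and Lie algebra of $V_\nu$.

Call a semisimple endomorphism *small* if its eigenvalues are $1,-1,0,\dots,0$. We use Kostant's theorem [K2, Theorem 1.2]: an irreducible semisimple Lie subalgebra of $\operatorname{End}V$ containing a small element is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$.

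We induct on $m\ge3$ with $d$ fixed. Lemma 4 is used through the following observation.

**(L)** *Suppose the Lie algebra acting on $\bigoplus_{\rho=\nu-\square}V'_\rho$ contains a small element. Then so does $\mathfrak g_\nu$.*

Indeed, lift the element to the Lie algebra of the closure of $F$ in $G_\nu$, and take its semisimple part.

### Odd $d$: one factor

By Lemma 3, $G_\nu$ is generated by unipotents, so it is connected. By Lemma 2, $\mathfrak g_\nu$ is irreducible. It suffices to find a small element.

If some $K_{\nu\gamma}=1$, Lemma 3 gives a transvection, and the Jacobson–Morozov theorem gives a small element. This happens in two cases:

- $\nu$ has $N$ rows, with $\gamma=\nu$;
- $\nu=(b^{N-1})$, with $\gamma=(b^{N-2},b-1,1)$.

These cases exhaust $m=3$.

For any other $\nu\in\mathcal P$, some $\rho=\nu-\square$ lies in $\mathcal P'$. This is clear if $\ell(\nu)\le N-2$. If $\ell(\nu)=N-1$ and $\nu$ is not a rectangle, there are at least two choices of $\rho$, and at most one is excluded. Induction, (7) and (L) give a small element. Thus $G_\nu=\mathrm{Sp}(V_\nu)$.

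### Even $d$: one factor

Let $J$ be the set of $k\in[0,m-2]$ with $G_k$ infinite. Our inductive claim, which includes the case $(5,3)$, is that
$$\mathfrak g=\bigoplus_{k\in J}\mathfrak{so}(V_k),\qquad r_k>2K_k\quad(k\in J).$$
By Lemma 5 this suffices. Fix $k\in J$.

*A small element exists.* If $K_k\ge2$, then $1\le k\le m-3$, and $k-1\in J'$ by Lemma 5. Apply (L).

If $K_k=1$, all generators are reflections. Since $\mathfrak g_k$ is nonzero and semisimple, some reflection $\tau$, in a vector $\delta$, fails to commute with some $X\in\mathfrak g_k$. Under $\mathfrak{so}(V_k)=\Lambda^2V_k$,
$$0\ne X-\tau X\tau=\delta\wedge v,\qquad v\perp\delta.$$
If $v$ is not isotropic, a multiple of this element is small. Otherwise it is nilpotent of Jordan type $(3,1,\dots,1)$, and Jacobson–Morozov gives an element with eigenvalues $2,-2,0,\dots,0$.

*The algebra $\mathfrak g_k$ is irreducible.* By Lemma 2, $\Gamma$ permutes the $\mathfrak g_k$-isotypic components of $V_k$ transitively. A small element has a simple nonzero eigenvalue, so these components are irreducible, of a common dimension $w\ge2$.

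If there is more than one component, some generator $\tau$ moves a component $W$. Then $1-\tau$ is injective on $W$, so $w\le K_k$. This is impossible if $K_k=1$.

If $K_k\ge2$, Lemma 4 shows that $w\ge r'_j$ for $j\in\{k-1,k\}\cap J'$, since $V'_j$ is an irreducible subquotient for a subalgebra of $\mathfrak g_k$. For $m=4$ this gives $w\ge r'_0\ge3>K_1$. For $m\ge5$ it gives
$$w>2\max(K'_{k-1},K'_k)\ge K_k.$$
So there is only one component.

Kostant's theorem now gives $\mathfrak g_k=\mathfrak{so}(V_k)$, and $r_k\ge3$ by semisimplicity. If $K_k\ge2$, then $m\ge4$ and $B\ge6$, with $B\ge10$ for $m\ge5$. From (6) we obtain three facts:

- **(a)** $r_k>2K_k$ for all $k\in J$.
- **(b)** If $r_k=4$, then $K_k=1$.
- **(c)** If $r_k=8$, then $K_k=1$ or $(m,k)=(4,1)$.

### Independence of the factors

In either parity, no factor has a proper nonzero $\Gamma$-stable ideal. Each is simple except $\mathfrak{so}_4$, whose two ideals are interchanged by the reflections supplied by (b).

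Suppose $\mathfrak g$ is not the full product. Then some minimal $\Gamma$-stable ideal of $\mathfrak g$ maps isomorphically onto two factors, acting on $V$ and $W$ say. We obtain a $\Gamma$-equivariant isomorphism between these factors. In particular $\dim V=\dim W=r$.

This isomorphism is induced by a linear isomorphism $V\to W$. That is automatic except for $\mathfrak{so}_8$. In that case, by (c), we may assume that $\Gamma$ acts on $V$ with a reflection. A reflection interchanges the two half-spin representations, whereas the class of $W$ is $\Gamma$-stable. So $W$ is the vector representation.

By Schur's lemma, $W\cong V\otimes\chi$ for a character $\chi$ of $\Gamma$. If $d$ is odd, then $\chi=1$ because the generators are unipotent. If $d$ is even, then $\chi(\tau)=\pm1$. The value $-1$ would make the dimensions of the two $(-1)$-eigenspaces of $\tau$ add up to $r$, contrary to (a).

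Hence $V\cong W$, which contradicts Lemma 2. This completes the induction. The last assertion of Lemma 3 transfers the result to every $p>n$. ∎

## 8. Proofs of Theorems A, B and C

By (4), the trace formula and [D2],
$$\frac1{|U(\mathbb F_q)|}\sum_{a\in U(\mathbb F_q)}\prod_\nu\big((-1)^dq^{-d/2}S_\nu(a)\big)^{e_\nu}\tag{8}$$
equals, up to $O(q^{-1/2})$, the trace of Frobenius on the geometric coinvariants of $\bigotimes V_\nu(d/2)^{\otimes e_\nu}$. The error is uniform in $p$, because the sheaves are defined over $\mathbb Z[1/n!]$ and so have bounded Betti numbers. The normalized Frobenius elements preserve the pairings.

For odd $d$, Theorem D shows that Frobenius acts trivially on the coinvariants. So (8) equals
$$\prod_\nu\int_{\mathrm{USp}(r_\nu)}(\operatorname{tr}g)^{e_\nu}dg+O(q^{-1/2}).$$
For even $d$ and $(n,m)\ne(5,3)$, the same holds for hooks, with orthogonal groups, provided $e_k<r_k$. In that range $\mathrm{SO}$ and $\mathrm O$ have the same tensor invariants.

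**Proof of B(1).** The case $(n,m)=(5,3)$ allows only $e=0$, so exclude it. For $e<r$, the invariants of $\mathrm O_r$ or $\mathrm{Sp}_r$ in the $e$-th tensor power have a basis indexed by the perfect matchings of $e$ points. Their dimension is thus the $e$-th standard Gaussian moment.

By (6), every $r_k\ge(B-1)/2$. Hence the mixed moments of total order below $(B-1)/2$ of the variables $q^{-d/2}S_k$, $0\le k\le m-2$, are those of independent standard Gaussians, up to $O(q^{-1/2})$. By (1),
$$Z_\mu=\pm q^{-d/2}S_0,\qquad Z_\Lambda=\frac1{\sqrt{m-1}}\sum_{k=0}^{m-2}\pm\, q^{-d/2}S_k.$$
The claim follows. ∎

**Proof of A.** Take any sequence $(n,h)$ with $n\to\infty$, and any $q$ sufficiently large in terms of $n$. Since $B\ge n-2$, B(1) shows that every moment over regular intervals tends to the Gaussian moment. The proportion of irregular intervals tends to zero. The method of moments gives convergence in distribution, which is uniform in $t$ because the limit is continuous. As the sequence was arbitrary, Theorem A follows. ∎

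**Proof of C.** Here $d$ is odd. The variables $q^{-d/2}S_\nu$ are bounded on $U$, and all their mixed moments converge by (8). So, for $\nu\in\mathcal P$, they converge jointly to the independent traces $\operatorname{tr}g_\nu$. The sign $(-1)^d$ is immaterial because $-1\in\mathrm{USp}$. For the other $\nu\ne(1^n)$ they tend to zero in probability, since $V_\nu=0$.

The difference $\beta=\alpha-\sum_{\nu\vdash n}\hat\alpha_\nu F_\nu$ is a factorization function vanishing on squarefree polynomials. For such functions and $h\le n-5$, [R2, Theorem 3.1] gives $\operatorname{Var}(\sum_I\beta)=O(q^{h+1/2})=o(H)$. So $\beta$ does not affect the limit. The rank bound is (7). ∎

**Proof of B(2).** By (5) and Lemma 2, $Z=O(1)$ outside a proportion $O(q^{-2})$ of intervals. On those intervals, (5) gives $Z=O(q^{1/2})$. Hence $\mathbb E Z^4=O(1)$. ∎

**Proof of B(3).** Let $n$ be prime, fix $p>n$, and let $\sigma$ be an $n$-cycle, so that $\Lambda=c_\sigma$. Its fixed points on $X_\infty$ are the $n-1$ points $(1:\omega:\dots:\omega^{n-1})$ with $\omega^n=1\ne\omega$. The powers of the hyperplane class contribute $d$ to its Lefschetz number. Therefore
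$$(-1)^{d-1}\operatorname{tr}(\sigma\mid H^{d-1}_{\rm prim}(X_\infty))=n-1-d=m-1.$$
Since $X_0$ is the cone over $X_\infty$,
$$\sum_{f\in I_0}\Lambda(f)-q^d=(q-1)(-1)^{d-1}\operatorname{tr}(\sigma^{-1}\operatorname{Frob}_q\mid H^{d-1}_{\rm prim}(X_\infty)).$$
Frobenius commutes with $\sigma$. Choose powers $q$ of $p$ along which all normalized Frobenius eigenvalues tend to $1$. The right side is then asymptotic to $(m-1)q^{(d+1)/2}$.

The substitutions $T\mapsto T+c$ give $q$ distinct intervals with this same sum. Along our sequence, therefore, $\mathbb E|Z_\Lambda|^e\gg q^{1-m+e/2}$. This is unbounded for $e>2(m-1)=2(n-h-2)$. ∎

## References

- [D1] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).
- [D2] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).
- [GC] I. J. Good and R. F. Churchhouse, *The Riemann hypothesis and pseudorandom features of the Möbius sequence*, Math. Comp. 22 (1968).
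- [GWX] H. Gou, V. Y. Wang and M. W. Xu, *Landau's problems through ratios of L-functions*, arXiv:2611.18825.
- [HM] D. Hast and V. Matei, *Higher moments of arithmetic functions in short intervals: a geometric perspective*, arXiv:1604.02067.
- [K1] N. Katz, *Witt vectors and a question of Keating and Rudnick*, IMRN (2013).
- [K2] N. Katz, *Exponential Sums and Differential Equations*, Princeton, 1990.
- [Ko] K. Konno, *On the variational Torelli problem for complete intersections*, Compositio Math. 78 (1991).
- [KR1] J. Keating and Z. Rudnick, *The variance of the number of prime polynomials in short intervals and in residue classes*, IMRN (2014).
- [KR2] J. Keating and Z. Rudnick, *Squarefree polynomials and Möbius values in short intervals and arithmetic progressions*, Algebra Number Theory 10 (2016).
- [MS] H. Montgomery and K. Soundararajan, *Primes in short intervals*, Comm. Math. Phys. 252 (2004).
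- [R1] B. Rodgers, *The covariance of almost-primes in $\mathbb F_q[T]$*, arXiv, November 2013.
- [R2] B. Rodgers, *Arithmetic functions in short intervals and the symmetric group*, Algebra Number Theory 12 (2018).
- [Sa] W. Sawin, *Square-root cancellation for sums of factorization functions over short intervals in function fields*, Duke Math. J. 170 (2021).
- [SS] W. Sawin and M. Shusterman, *On the Chowla and twin primes conjectures over $\mathbb F_q[T]$*, Ann. of Math. 196 (2022).
- [St] R. Stanley, *Enumerative Combinatorics*, vol. 2, Cambridge, 1999.
- [Te] T. Terasoma, *Infinitesimal variation of Hodge structures and the weak global Torelli theorem for complete intersections*, Ann. of Math. 132 (1990).
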